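# The discrete Bochner–Krall problem: a converse to the Krall–Hahn construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durán and de la Iglesia proved that the orthogonal polynomials of certain polynomial multiples of the Charlier, Meixner, Krawtchouk and Hahn weights are eigenfunctions of higher-order difference operators. We extend these families to complex and degenerate parameters and prove the converse: every sequence of orthogonal polynomials that are eigenfunctions of a finite-order difference operator belongs to one of them. Nothing is assumed about the order, the support or positivity. We also classify the finite families with sufficiently many points, and we list all cases of order four.

## 1. Introduction

Let $\mathbb N=\{0,1,\dots\}$, $\mathbb P=\mathbb C[x]$ and $T^lf(x)=f(x+l)$. A *difference operator* is a finite sum
$$D=\sum_l h_l(x)T^l,\qquad h_l\in\mathbb P,\quad l\in\mathbb C .$$
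Its *shifts* are the $l$ with $h_l\neq0$. A linear functional $\mu$ on $\mathbb P$ is *regular* if it has monic orthogonal polynomials $(q_n)_{n\ge0}$ with nonzero norms. It is a *Krall functional* if, moreover, all $q_n$ are eigenfunctions of one nonscalar difference operator. In 1991 Askey [1] asked for orthogonal polynomials with this property.

### 1.1. Previous results

The second-order case goes back to Lancaster [11]. Durán [4] found the first higher-order examples and conjectured a general construction, which he and de la Iglesia established in [6, 7]. The main result of [7] concerns the measure
$$\prod_{f\in F_1}(b+N+1+f-x)\prod_{f\in F_2}(x+a+1+f)\prod_{f\in F_3}(N-f-x)\prod_{f\in F_4}(x-f)\;\rho_{a,b,N},\tag{1}$$
where $\rho_{a,b,N}$ is the Hahn weight and the $F_i$ are finite sets of positive integers. Under restrictions on $a,b$ and a determinantal hypothesis, its orthogonal polynomials have an eigenoperator of order
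$$2+2\sum_{i}\Big(\sum_{f\in F_i}f-\binom{\#F_i}{2}\Big).$$

Later, [8] lowered this order for symmetric weights, and Durán [5] found further families at integer parameters. Durán and Rueda [9] determined which polynomials in a given Casoratian class of Meixner type are orthogonal. For *differential* operators, the classification problem was recently solved by Castillo and Shapiro [2]. For difference operators I know of no general classification in any order above two.

### 1.2. New results

Let $F$ be a finite set of positive integers and let $\alpha,\beta\in\mathbb C$. We call $\alpha-(\mathbb N\setminus F)$ a *left diagram* and $\beta+(\mathbb N\setminus F)$ a *right diagram*. These are translated Maya diagrams. For such a set $M$ put, respectively,
$$\Gamma_M(x)=\Gamma(x-\alpha)\prod_{f\in F}(x-\alpha+f),\qquad \Gamma_M(x)=\Gamma(\beta-x)\prod_{f\in F}(\beta+f-x).$$
This function has no zeros, and it has simple poles exactly on $M$. We write $F_M=F$.

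A *datum* $\mathfrak d$ consists of a number $c\ne0$ and a list of $p$ left and $p'$ right diagrams. Its *weight* and *size* are
$$w(x)=\big((-1)^{p'}c\big)^x\prod_M\Gamma_M(x),\qquad \|\mathfrak d\|=\sum_M\Big(\sum_{f\in F_M}f-\binom{\#F_M}{2}\Big),$$
where the power is defined by the principal logarithm. The datum is *admissible* if it has one of three types:

* **Charlier:** $p+p'=1$;
* **Meixner:** $p=p'=1$ and $c\ne1$;
* **Hahn:** $p=p'=2$ and $c=1$.

It is *separated* if no left diagram meets a right diagram.

An admissible separated datum defines a functional $\mu_{\mathfrak d}$. In Hahn type, and in Meixner type with $|c|=1$, put
$$\langle\mu_{\mathfrak d},f\rangle=\frac1{2\pi i}\int_{\mathcal C}f(x)w(x)\,dx .$$
Here $\mathcal C$ runs from $-i\infty$ to $i\infty$, follows the imaginary axis outside a compact set, and leaves the left diagrams on its left and the right diagrams on its right. In the other cases put
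$$\langle\mu_{\mathfrak d},f\rangle=\sum_{y\in M}f(y)\operatorname{Res}_y w .$$
Here $M$ is the only diagram in Charlier type. In Meixner type it is the right diagram if $|c|<1$ and the left diagram if $|c|>1$. Convergence follows from Stirling's formula and the ratio test.

**Theorem A (classification).** *A regular functional is a Krall functional if and only if, after a dilation of $x$, it is a constant multiple of $\mu_{\mathfrak d}$ for an admissible separated datum $\mathfrak d$.*

If no difference $\alpha-\beta$ lies in $\mathbb N$, then $\mu_{\mathfrak d}$ is a Charlier, Meixner, Meixner–Pollaczek or continuous Hahn functional, with complex parameters, multiplied by a polynomial of exactly the kind appearing in (1). Otherwise it is a degeneration of such a functional, of the kind found in [5]. In contrast with the differential case, no free point masses occur.

We turn to finite families. A *block* of a datum is a nonempty finite set $Z$ that is the intersection of some of the diagrams and meets none of the others. Its *block measure* is
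$$\mu_Z=\sum_{y\in Z}w^*(y)\delta_y,$$
where $w^*(y)$ is the leading Laurent coefficient of $w$ at $y$. For example, take $c=1$, left diagrams with $(\alpha,F)=(N,F_3),(-a-1,F_2)$, and right diagrams with $(\beta,F)=(0,F_4),(N+b+1,F_1)$. For $a,b\notin\mathbb Z$, the measure (1), if nonzero, is a multiple of a block measure of this datum.

Let $\mu$ be a complex measure with finite support $X$, having orthogonal polynomials $q_0,\dots,q_{\#X-1}$ with nonzero norms. Say that $\mu$ has *bandwidth $r$* if the vectors $q_n|_X$ are eigenvectors of a nonscalar matrix $(K_{y,y'})_{y,y'\in X}$ with $K_{y,y'}=0$ unless $y'-y\in\{-r,\dots,r\}$.

**Theorem B (finite classification).** *For each $r$ there is $N_0(r)$ with the following property. Every measure of bandwidth $r$ with at least $N_0(r)$ support points is, after a dilation, a linear combination of the block measures of one admissible datum.*

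Some threshold is necessary, because the band condition is empty for $X=\{0,\dots,r\}$. Our proof gives no explicit value of $N_0(r)$.

**Theorem C (existence for all parameters).** *For every admissible datum $\mathfrak d$ there is a nonscalar difference operator $D$ with integer shifts $|l|\le\|\mathfrak d\|+1$ and the following property. Let $\mu$ be $\mu_{\mathfrak d}$ (if $\mathfrak d$ is separated) or any linear combination of block measures. If $q_0,\dots,q_n$ are orthogonal polynomials for $\mu$ with nonzero norms, they are eigenfunctions of $D$.*

In the parameter ranges of [5, 6, 7], Theorem C is known, with the exact order and with determinantal formulas. We prove only the upper bound on the order, but for all parameters. The proof is a short dimension count.

The last result is a discrete analogue of Krall's fourth-order classification [10].

**Corollary D (order four).** *A regular functional has a nonscalar eigenoperator with shifts in $\{0,\pm\eta,\pm2\eta\}$, for some $\eta$, if and only if after a dilation it is a multiple of $\mu_{\mathfrak d}$, where $\mathfrak d$ is admissible and separated and one of the following holds.*

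1. *$\|\mathfrak d\|\le1$.*
2. *$\mathfrak d$ has Hahn type, $F_M=\{1,3,\dots,2k_M-1\}$ with $k_M\ge0$ and $\sum k_M=2$, and*
$$\sum_M(2k_M-1)\gamma_M=0 .$$
*Here $\gamma_M=\alpha-k_M+\frac12$ for a left diagram and $\gamma_M=\beta+k_M-\frac12$ for a right diagram.*

**Sources of ideas.** The commutator identity (7) below is the "ad-condition" of Duistermaat and Grünbaum [3]. Rationality of the recurrence coefficients and the weighted symbols of Step 3 are used in the differential case in [2]. The formal wave functions are in the spirit of Wilson [12]. For discrete measures, the symmetry equations of Lemma 6 appear in [4]. No result of these papers is needed in our proofs.

## 2. The Pearson system of a datum

For a functional $\mu$ define $\langle f\mu,g\rangle=\langle\mu,fg\rangle$ and $\langle T^l\mu,g\rangle=\langle\mu,T^{-l}g\rangle$. Then $T^l(f\mu)=(T^lf)(T^l\mu)$.

Call $\mu$ *torsion* if $f\mu=0$ for some polynomial $f\ne0$. Equivalently, $\mu$ is a finite combination of point masses and their derivatives. A regular functional is not torsion, since $\langle\mu,fq_{\deg f}\rangle\neq0$.

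Fix any datum. For $l\in\mathbb Z$ put
$$g_l(x)=\prod_M\ \prod_{y\in M,\ y+l\notin M}(x-y).$$
Then
$$c^lg_l\,w=T^l(g_{-l}\,w).\tag{2}$$
Indeed, neither side has zeros, both have a pole of order $\#\{M:y,y+l\in M\}$ at each $y$, and their quotient is a rational function with leading coefficient $1$.

The *Pearson system* of the datum consists of the equations
$$c^lg_l\,\mu=T^l(g_{-l}\,\mu),\qquad l\in\mathbb Z.\tag{$P_l$}$$
The equations $(P_l)$ and $(P_{-l})$ are equivalent.

For $l\ge1$ put
$$H_l=\sum_M\#\{j\in\mathbb N\setminus F_M:\ j+l\in F_M\},$$
and put $H_0=0$. For $l\geq 1$, the condition $H_l=0$ says that all left diagrams are stable under $y\mapsto y-l$ and all right diagrams are stable under $y\mapsto y+l$. It holds for all large $l$. When it holds, only left diagrams contribute to $g_l$ and only right diagrams contribute to $g_{-l}$.

**Lemma 1.** *Let $l,l'\ge1$.*

*(a) $\deg g_l=pl+H_l$, $\ \deg g_{-l}=p'l+H_l$, and $\sum_{l\ge1}H_l=\|\mathfrak d\|$.*

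*(b) If $H_l=H_{l'}=0$, then $(P_l)$ and $(P_{l'})$ imply $(P_{l+l'})$.*

*Proof.* (a) A left diagram contributes its summand of $H_l$ to $\deg g_{-l}$. It contributes $l$ more to $\deg g_l$, because $\sum_y(1_M(y)-1_M(y+l))=l$. Right diagrams are symmetric. Finally, the number of pairs $j<f$ with $j\in\mathbb N\setminus F$ and $f\in F$ is $\sum_{f\in F} f-\binom{\#F}2$.

(b) Here $\operatorname{ord}_yg_l=\sum_{M\text{ left}}(1_M(y)-1_M(y+l))$, and likewise for $l'$ and $l+l'$. Hence $g_{l+l'}(x)=g_l(x)g_{l'}(x+l)$. Similarly $g_{-l-l'}(x)=g_{-l'}(x)g_{-l}(x-l')$. Therefore
$$c^{l+l'}g_{l+l'}\mu=T^l(g_{-l}\,c^{l'}g_{l'}\mu)=T^{l+l'}(g_{-l-l'}\mu).\qquad\square$$

**Lemma 2.** *Let $\mathfrak d'$ be obtained from $\mathfrak d$ by deleting finitely many points from the diagrams. Let $Q$ be the monic polynomial whose zeros are the deleted points, with multiplicity. If $\mu$ satisfies $(P_l)$ for $\mathfrak d$, then $Q\mu$ satisfies $(P_l)$ for $\mathfrak d'$.*

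*Proof.* Let $M'$ and $g'_l$ refer to $\mathfrak d'$. The order of $U_l=g'_lQ/g_l$ at $y$ is
$$\sum_M\big(1_M(y)1_M(y+l)-1_{M'}(y)1_{M'}(y+l)\big)\ge0 .$$
So $U_l$ is a monic polynomial and $U_l=T^lU_{-l}$. Multiply $(P_l)$ by $U_l$. $\square$

**Lemma 3.** *Let $\mathfrak d$ be separated and let $H_l=0$, $l\geq1$. Every torsion solution $\nu$ of $(P_l)$ is zero.*

*Proof.* Suppose that a progression $y+l\mathbb Z$ meets the support of $\nu$. Let $u$ and $v$ be the first and last support points in it.

The functional $T^l(g_{-l}\nu)$ has no component at $v$, so $g_l(v)=0$. The functional $g_l\nu$ has no component at $u-l$, so $g_{-l}(u)=0$. Thus $v$ lies in a left diagram and $u$ lies in a right diagram. The left diagram is stable under subtracting $l$, so it also contains $u$. This contradicts separation. $\square$

**Lemma 4.** *Let $\mathfrak d$ be separated. If it is admissible, the solutions of its Pearson system are exactly the multiples of $\mu_{\mathfrak d}$, and $\mu_{\mathfrak d}\ne0$. If $p,p'\le1$ and $\mathfrak d$ is not admissible, the only solution is $0$.*

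*Proof.* Delete finitely many points so that the diagrams become $\alpha_i-\mathbb N$ and $\beta_j+\mathbb N$, with $\operatorname{Re}\alpha_i<0<\operatorname{Re}\beta_j$. Let $Q$ be as in Lemma 2. By Lemma 3, the map $\mu\mapsto Q\mu$ is injective on solutions. By Lemma 2 with $l=1$, the functional $Q\mu$ annihilates the image of
$$\Phi f=c\prod_i(x-\alpha_i)\,f(x+1)-\prod_j(x-\beta_j)\,f(x).$$

For an admissible datum, $\Phi$ raises every degree by exactly one. In Hahn type this holds because the coefficient of $x^{n+1}$ in $\Phi x^n$ is $n+\sum\beta_j-\sum\alpha_i\ne0$. So the solution space has dimension at most one.

The nonadmissible cases are $p=p'=0$, and $p=p'=c=1$. In the first, $\Phi=cT-1$. In the second, $\Phi x^n=(n+\beta_1-\alpha_1)x^n+\cdots$. In both cases $\Phi$ is surjective, so the only solution is $0$.

It remains to check that $\mu_{\mathfrak d}$ is a nonzero solution. For a discrete measure, $(P_l)$ follows from
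$$c^lg_l(y)\mu(y)=g_{-l}(y+l)\mu(y+l)\quad\text{for all }y.\tag{3}$$
For the residue sum over $M$, take residues in (2) if $y,y+l\in M$. Otherwise both sides of (3) vanish. The sum is a nonzero functional: if all its moments vanished, the series $\sum_y\mu(y)e^{ty}$, which is analytic in a half-plane containing $0$, would vanish identically.

For the integral, (2) shows that the two sides of $(P_l)$, applied to $f$, are the integrals of $c^lg_lwf/(2\pi i)$ along $\mathcal C$ and along $\mathcal C-l$. The poles lie in the sets $M\cap(M-l)$, and each such set is on the same side of both contours. The integrand decays exponentially in vertical strips, so the integrals agree. Finally, $Q\mu_{\mathfrak d}$ is integration along the imaginary axis against a nonzero, exponentially decaying density. Its Fourier transform is analytic in a strip, so its moments do not all vanish. $\square$

**Lemma 5.** *The finitely supported measures solving the Pearson system of a datum are exactly the linear combinations of its block measures.*

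*Proof.* For such measures the system is equivalent to (3). Let $I(y)$ be the sublist of diagrams containing $y$. Then $g_l(y)\ne0$ if and only if $I(y)\subset I(y+l)$.

Suppose $\mu$ is a solution and $\mu(y)\ne0$. Put $Z=\{y'\in y+\mathbb Z: I(y')\supset I(y)\}$. For $y'\in Z$, equation (3) forces $\mu(y')\ne0$ and $I(y')=I(y)$. Hence $Z$ is finite and is a block. Comparing leading Laurent coefficients in (2) shows that $w^*$ satisfies (3) for pairs of points of $Z$. So $\mu/w^*$ is constant on $Z$.

Conversely, $\mu_Z$ satisfies (3) when both points lie in $Z$. Otherwise both sides of (3) vanish. $\square$

## 3. Existence

Call $D$ *triangular* if it does not increase degrees. Call it *symmetric* for $\mu$ if $\langle\mu,(Df)g\rangle=\langle\mu,f\,Dg\rangle$ for all $f,g\in\mathbb P$.

If $D$ is triangular and symmetric, then $\langle\mu,(Dq_n)q_j\rangle=0$ for $j<n$. So the orthogonal polynomials, as far as they exist with nonzero norms, are eigenfunctions. Conversely, an eigenoperator of a regular functional is triangular and symmetric.

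We will use the identity
$$[hT^l,x]=l\,hT^l.\tag{4}$$
By Lagrange interpolation, each term $h_lT^l$ of $D$ is obtained by applying a polynomial in $[\,\cdot\,,x]$ to $D$.

**Lemma 6.** *$D$ is symmetric for $\mu$ if and only if $h_l\mu=T^l(h_{-l}\mu)$ for all $l$.*

*Proof.* The $l$-th equation says exactly that $h_{-l}T^{-l}$ is an adjoint of $h_lT^l$ for the form $\langle\mu,fg\rangle$. This gives sufficiency.

If $E^*$ is an adjoint of $E$, then $-[E^*,x]$ is an adjoint of $[E,x]$. So if $D$ is symmetric, $\sum_l P(-l)h_lT^l$ is an adjoint of $\sum_l P(l)h_lT^l$ for every polynomial $P$. Interpolation gives necessity. $\square$

Let $\mathfrak d$ be admissible and put $e=\max(p,p')$. Let $\mathcal E_r$ be the space of operators
$$E=u_0+\sum_{l=1}^r\Big(c^lu_l(x)g_l(x)T^l+u_l(x-l)g_{-l}(x)T^{-l}\Big),\qquad \deg u_l\le e(r-l)-H_l ,$$
with $u_0,\dots,u_r\in\mathbb P$. By Lemma 6, each $E\in\mathcal E_r$ is symmetric for every solution of the Pearson system. By Lemma 1, its coefficients have degree at most $er$. Counting coefficients of the $u_l$ gives
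$$\dim\mathcal E_r\ge e\binom{r+1}2+r+1-\|\mathfrak d\|.\tag{5}$$
Using $T^l=\exp(l\partial)$, write $E=\sum_{i\le er,\ j\ge0}\xi_{ij}x^i\partial^j$. Then $E$ is triangular if and only if $\xi_{ij}=0$ whenever $j<i$.

**Lemma 7.** *In Hahn type, $E\in\mathcal E_r$ is triangular as soon as $\xi_{ij}=0$ for all even $j<i$.*

*Proof.* Here $R(x)=w(x+1)/w(x)=1+\kappa/x+O(x^{-2})$. Solving recursively, we find a formal series $W=x^\kappa(1+O(1/x))$ with $W(x+1)=R(x)W(x)$. Write $E=\sum h_lT^l$ and
$$E^{\mathsf t}=\sum_l T^{-l}\circ h_l=\sum\xi_{ij}(-\partial)^j\circ x^i .$$
By (2), $WE=E^{\mathsf t}W$ as operators on formal series in descending powers of $x$.

Suppose that $t=\max\{i-j:\xi_{ij}\ne0\}$ is positive. Put
$$\theta(n)=\sum_j\xi_{j+t,j}\,n(n-1)\cdots(n-j+1).$$
Only odd $j$ contribute, so $\theta$ has odd degree. For every exponent $n$,
$$Ex^n=\theta(n)x^{n+t}+\cdots,\qquad E^{\mathsf t}x^n=\theta(-n-t-1)x^{n+t}+\cdots.$$
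Hence $\theta(n)=\theta(-n-\kappa-t-1)$. This is impossible for a polynomial of odd degree. $\square$

**Proof of Theorem C.** If $e=1$, triangularity imposes at most $\binom{r+1}2$ linear conditions on $\mathcal E_r$. If $e=2$, Lemma 7 shows that it imposes at most $2r+(2r-2)+\dots+2=2\binom{r+1}2$ conditions.

By (5), the triangular elements of $\mathcal E_r$ form a space of dimension at least $r+1-\|\mathfrak d\|$. For $r=\|\mathfrak d\|+1$ this space contains a nonscalar operator. By Lemmas 4 and 5, that operator is symmetric for all the functionals in the theorem. $\square$

## 4. Necessity

**Proposition 8.** *Let $\mu$ be regular and let $D=\sum h_lT^l$ be a nonscalar eigenoperator. The shifts of $D$ generate an infinite cyclic group. If this group is $\mathbb Z$, then $\mu$ solves the Pearson system of an admissible separated datum. Moreover, for this datum there is $r\ge1$ with $H_r=0$ and $D\in\mathcal E_r$.*

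The idea is to solve the three-term recurrence formally at $n=\infty$. Its two solutions produce the left and the right diagrams.

Throughout the proof, $\Omega$ is the set of shifts and $G$ is the group it generates. A triangular multiplication operator is scalar, so $G\ne0$. The degree of a rational function is its order of growth at infinity.

### Step 1. A formal eigenfunction at $x=\infty$

By the binomial theorem and triangularity,
$$Dx^n=\sum_{j\ge0}d_j(n)x^{n-j}$$
with polynomials $d_j$. The eigenvalue of $q_n$ is $\lambda(n)=d_0(n)$. Since $D$ is nonscalar, $d=\deg\lambda\ge1$. Scale $D$ so that $\lambda$ is monic.

Now regard $n$ as an indeterminate. On $x^n\mathbb C(n)((x^{-1}))$ we have the commuting operators $T^l$ and $S:n\mapsto n+1$. There is a unique series
$$\psi=x^n\sum_{j\ge0}\psi_j(n)x^{-j},\qquad\psi_0=1,\quad \psi_j\in\mathbb C(n),$$
with $D\psi=\lambda(n)\psi$. It is determined by
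$$(\lambda(n)-\lambda(n-j))\psi_j(n)=\sum_{i<j}\psi_i(n)d_{j-i}(n-i).$$
For fixed $j$ and all large integers $n$, the same recursion shows that $\psi_j(n)$ is the coefficient of $x^{n-j}$ in $q_n$.

Write $xq_n=q_{n+1}+b(n)q_n+a(n)q_{n-1}$. For large $n$,
$$b(n)=\psi_1(n)-\psi_1(n+1),\qquad a(n)=\psi_2(n)-\psi_2(n+1)-b(n)\psi_1(n).$$
In this section $a,b$ denote these rational functions. Regularity gives $a\neq0$. Comparing coefficients at large integers $n$ gives
$$L\psi=x\psi,\qquad L=S+b(n)+a(n)S^{-1}.\tag{6}$$

Let $\mathcal R$ be the ring of operators $\sum f_j(n)S^j$, with finitely many terms and rational coefficients. If $\Lambda\in\mathcal R$ and $\Lambda\psi=0$, then $\Lambda=0$, as the highest power of $x$ shows.

If a difference operator $E$ satisfies $E\psi=\Lambda\psi$, then $[E,x]\psi=[L,\Lambda]\psi$. So (4) gives
$$\prod_{l\in\Omega\cup\{0\}}(\operatorname{ad}_L-l)\,\lambda(n)=0,\tag{7}$$
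and
$$h_lT^l\psi=\Lambda_l\psi,\qquad \Lambda_l\in\mathbb C[\operatorname{ad}_L]\,\lambda(n).\tag{8}$$

### Step 2. A two-dimensional module

The series $\psi$ and $S\psi$ are linearly independent over $\mathbb C(n,x)$. Otherwise $u=S\psi/\psi=x+O(1)$ would be rational in $x$, and
$$u(n,x)=x-b(n)-\frac{a(n)}{u(n-1,x)} .$$
If the reduced denominator of $u$ has degree $j$ in $x$, its numerator has degree $j+1$. The reduced denominator of the right side then has degree $j+1$, a contradiction.

Put
$$\mathcal W=\mathbb C(n,x)\psi\oplus\mathbb C(n,x)S\psi .$$
By (6), $\mathcal W$ is stable under $S^{\pm1}$. By (8), $T^l\mathcal W\subset\mathcal W$ for $l\in\Omega$. Equality holds because $T^l\mathcal W$ is also two-dimensional over $\mathbb C(n,x)$. Hence $G$ acts on $\mathcal W$.

### Step 3. Growth of the recurrence coefficients

Put $k=\max(\deg b,\frac12\deg a)$. Give $f(n)S^j$ the weight $\deg f+kj$. Represent the part of an operator in a given top weight by a Laurent polynomial in commuting variables $n,s$. For $L$ this part is
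$$\ell=s+b_0n^k+a_0n^{2k}s^{-1},\qquad(a_0,b_0)\ne(0,0),$$
where $b_0=0$ if $k\notin\mathbb Z$. We claim that
$$k=1,\qquad b_0^2\ne4a_0.\tag{9}$$

We have $[fS^i,gS^j]=(ifg'-jf'g+\cdots)S^{i+j}$. Suppose $\Lambda$ has weight at most $v$, with part $\sigma$ in weight $v$. Then $[L,\Lambda]$ has weight at most $v+k-1$, and its part in that weight is $\delta\sigma$, where
$$\delta=s\ell_s\,\partial_n-\ell_n\,s\partial_s .$$
Direct computation gives
$$\delta\ell=0,\qquad\delta n=s-a_0n^{2k}s^{-1}\ne0,\qquad(\delta n)^2=(\ell-b_0n^k)^2-4a_0n^{2k}.\tag{10}$$
In particular $\delta(n^d)\neq0$. Note also that the polynomial $\prod_{l\in\Omega\cup\{0\}}(t-l)$ has a simple zero at $0$.

*Suppose $k<1$.* The part of (7) in weight $d+k-1$ gives $\delta(n^d)=0$, a contradiction.

*Suppose $k>1$.* The highest-weight part of (7) gives $\delta^J(n^d)=0$, where $J=\#(\Omega\cup\{0\})$. Take a local integral curve $(n(t),s(t))$ of $\delta$ through a point of $(\mathbb C^*)^2$ at which $\ell\ne0$ and $\delta n\ne0$. Then $y(t)=n(t)^d$ is a nonconstant polynomial in $t$, and $\ell$ is a nonzero constant on the curve.

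The right side of the last identity in (10) is therefore a polynomial $\Pi(n)$. Its degree is $2k$ if $b_0^2\ne4a_0$. Otherwise $b_0\neq0$ and its degree is the integer $k$. In both cases $\deg\Pi\ge2$. Continue the identity
$$\Big(\frac{y'}{d\cdot y}\Big)^2=\frac{\Pi(n)}{n^2},\qquad n=y^{1/d},$$
analytically along a path to $t=\infty$ that avoids the zeros of $y$. The left side tends to $0$ and the right side does not, a contradiction.

*Suppose $k=1$ and $b_0^2=4a_0$.* Applying $\delta$ to the last identity in (10) gives $\delta^2n=-b_0\ell$, so $\delta^3n=0$. Thus a power of $\delta$ kills $n^d$. Equation (7) also gives $\prod_l(\delta-l)(n^d)=0$. Taking the greatest common divisor of these two polynomials in $\delta$ gives $\delta(n^d)=0$, a contradiction.

This proves (9).

Since $k=1$, each $\Lambda_l$ in (8) has weight at most $d$. Comparing the highest powers of $x$ in (8) shows that the term of $\Lambda_l$ with the highest power of $S$ is a nonzero constant times $S^{\deg h_l}$. Consequently
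$$\deg h_l\le d.\tag{11}$$

### Step 4. Formal eigenfunctions at $n=\infty$

Let $z,z'$ be the two roots of $z^2+b_0z+a_0$, in either order. By (9), $\omega=z-z'\ne0$.

There are series $\rho=zn+O(1)$ and $\tilde\rho=z'n+O(1)$ in $\mathbb C((n^{-1}))$ with
$$\rho+\tilde\rho=-b,\qquad\rho(n-1)\tilde\rho(n)=a(n).$$
To see this, substitute $\tilde\rho=-b-\rho$ and $\rho=\sum_{j\ge0}\rho_jn^{1-j}$. For $j\ge1$, the coefficient of $n^{2-j}$ in the product is $-\omega\rho_j$ plus an expression in the earlier coefficients. Note that $\rho\ne0$, since $a\ne0$.

Put $\hat S=\rho S$ and
$$\hat L=\hat S+b+a\hat S^{-1}=\rho\,(S-1)+\tilde\rho\,(S^{-1}-1).$$
Then
$$\hat Ln^\gamma=n^\gamma\Big(\omega\gamma+\sum_{j\ge1}\varepsilon_j(\gamma)n^{-j}\Big)$$
with polynomials $\varepsilon_j$.

Let $\mathcal V$ be the direct sum, over $t\in\mathbb C/\mathbb Z$, of the spaces $n^{x/\omega+t}\,\mathbb C(x)((n^{-1}))$. It is a vector space over $\mathbb C(n,x)$. The operators $S$ and $T^l$ act on it and commute, with $T^l$ acting on both coefficients and exponents.

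If an element has leading term $f(x)n^{x/\omega+t}$, then applying $\hat L-x$ multiplies this term by $\omega t$. It follows that
$$\ker(\hat L-x)=\mathbb C(x)\phi,\qquad \phi=n^{x/\omega}\sum_{j\ge0}\phi_j(x)n^{-j},$$
where $\phi_0=1$ and
$$\omega j\,\phi_j=\sum_{i<j}\phi_i\,\varepsilon_{j-i}(x/\omega-i).$$
The essential point is that **every $\phi_j$ is a polynomial in $x$.**

Define a $\mathbb C(n,x)$-linear map $\pi:\mathcal W\to\mathcal V$ by $\pi\psi=\phi$ and $\pi S\psi=\hat S\phi$. Since $L\psi=x\psi$ and $\hat L\phi=x\phi$, we have $\pi S=\hat S\pi$.

For $l\in G$, the map $\pi_l=T^{-l}\pi T^l$ is again nonzero and $\mathbb C(n,x)$-linear, and it satisfies $\pi_lS=\hat S\pi_l$. Hence $\pi_l\psi\in\ker(\hat L-x)$, and so
$$\pi_l=\chi_l(x)\,\pi\qquad\text{for some nonzero }\chi_l\in\mathbb C(x).\tag{12}$$
On the other hand, $\pi_l\psi$ lies in the summand $n^{(x-l)/\omega}\mathbb C(x)((n^{-1}))$. Therefore $l/\omega\in\mathbb Z$. Thus $G\subset\omega\mathbb Z$ is infinite cyclic.

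### Step 5. Divisibility of the coefficients

From now on assume $G=\mathbb Z$. The two orderings of $z,z'$ give $1/\omega=\pm m$ for a positive integer $m$. Denote the corresponding objects by $\phi^\pm$ and $\pi^\pm$. By (12), there are nonzero $A,B\in\mathbb C(x)$ with
$$\pi^+T=A^{-1}T\pi^+,\qquad\pi^-T=B^{-1}T\pi^- .$$

For a nonzero rational function $f$ and $l\in\mathbb Z$, define $f^{[l]}$ by $(fT)^l=f^{[l]}T^l$. Apply $\pi^+$ to $D\psi=\lambda\psi$ and divide by $n^{mx}$:
$$\sum_l\frac{h_l(x)}{A^{[l]}(x)}\,n^{ml}\sum_{j\ge0}\phi_j^+(x+l)n^{-j}=\lambda(n)\sum_{j\ge0}\phi^+_j(x)n^{-j}.$$
The leading terms show that the largest shift is $r=d/m$ and that $h_r=A^{[r]}$. Now compare the coefficients of $n^{ml}$ for $l=r-1,r-2,\dots$ in turn. Since the $\phi_j^+$ are polynomials, every $h_l/A^{[l]}$ is a polynomial.

The same argument with $\pi^-$, starting from the smallest shift, shows that this shift is $-r$. Altogether,
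$$d=mr,\qquad h_r=A^{[r]},\qquad h_{-r}=B^{[-r]},\qquad \frac{h_l}{A^{[l]}},\ \frac{h_l}{B^{[l]}}\in\mathbb P.\tag{13}$$

With $\Delta=T-1$, write
$$D=T^{-r}\sum_{j=0}^{2r}v_j(x)\Delta^j.\tag{14}$$
Applying $D$ successively to $\binom x0,\dots,\binom x{2r}$ shows that triangularity is equivalent to $\deg v_j\le j$ for all $j$. Thus
$$\lambda(n)=\sum_j\big([x^j]v_j\big)\,n(n-1)\cdots(n-j+1)$$
has degree at most $2r$. So $m\in\{1,2\}$.

If $m=2$, then $v_{2r}$ is monic of degree $2r$. In that case, for $|l|\le r$,
$$h_l=(-1)^{r-l}\binom{2r}{r+l}x^{2r}+\text{lower terms}.\tag{15}$$

### Step 6. The diagrams

Define integer-valued functions on $\mathbb C$ by
$$m_A(y)=\sum_{j\ge0}\operatorname{ord}_{y+j}A,\qquad m_B(y)=-\sum_{j\ge1}\operatorname{ord}_{y-j}B .$$
Then $\operatorname{ord}_yA^{[l]}=m_A(y)-m_A(y+l)$, and the same formula holds for $B$. By (13),
$$\operatorname{ord}_yh_l\ge\max\{0,\ m_A(y)-m_A(y+l),\ m_B(y)-m_B(y+l)\}.\tag{16}$$

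On a coset $C$ of $\mathbb Z$, the function $m_A$ vanishes far to the right and equals a constant $p_C$ far to the left. We have $\sum_Cp_C=\deg A$. Since $A^{[r]}$ is a polynomial, $m_A(y)\ge m_A(y+r)$. Hence $0\le m_A\le p_C$ on $C$. The sets
$$\{y\in C:m_A(y)\ge i\},\qquad1\le i\le p_C,$$
are therefore left diagrams, stable under subtracting $r$. In total there are $p=\deg A$ of them, and their indicator functions sum to $m_A$.

In the same way, $m_B(y)\ge m_B(y-r)$. The level sets of $m_B$ give $p'=-\deg B$ right diagrams, stable under adding $r$.

For these diagrams $H_r=0$, and $h_{\pm r}$ are constant multiples of $g_{\pm r}$. In particular, $\deg h_r=pr$ and $\deg h_{-r}=p'r$. By (11) and (15),
$$p,p'\le1\quad\text{if }m=1,\qquad\qquad p=p'=2\quad\text{if }m=2.\tag{17}$$

Next we prove separation. The set $Z=\{y:m_A(y)>0,\ m_B(y)>0\}$ is finite. By (16), $h_l(y)=0$ whenever $y\in Z$ and $y+l\notin Z$. So $D$ preserves the ideal $\mathcal I$ of polynomials vanishing on $Z$.

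The induced operator on $\mathbb P/\mathcal I$ has finitely many eigenvalues, while $|\lambda(n)|\to\infty$. Therefore $q_n\in \mathcal I$ for all large $n$. By the three-term recurrence, consecutive $q_n$ have no common zero. Hence $Z=\emptyset$.

On each coset the left diagrams are nested, and so are the right diagrams. Thus
$$\operatorname{ord}_yg_l=(m_A(y)-m_A(y+l))_++(m_B(y)-m_B(y+l))_+ .$$
By separation, at most one summand is nonzero. So (16) shows that $g_l$ divides $h_l$.

### Step 7. The functional

The vector space $\mathbb C(x)\otimes_{\mathbb P}\mathbb P^*$ carries a semilinear action of $T$. A functional has zero image in it exactly when it is torsion. Let $\bar\mu\ne0$ be the image of $\mu$. Lemma 6 gives
$$h_l\,\bar\mu=h_{-l}(x+l)\,T^l\bar\mu .$$
So the line $\mathbb C(x)\bar\mu$ is invariant under $T^l$ for $l\in\Omega$, and hence under $G=\mathbb Z$. Write $T\bar\mu=R\bar\mu$. Then
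$$h_l(x)=R^{[l]}(x)\,h_{-l}(x+l).\tag{18}$$

By (13), $R^{[r]}=(AB)^{[r]}$. Thus the rational function $R/(AB)$ is $r$-periodic, hence constant.

Complete the datum by letting $c$ be the leading coefficient of $R$. The rational functions $R$ and $w(x+1)/w(x)$ have the same zeros, poles and leading coefficient, so they are equal. By (2),
$$R^{[l]}(x)=c^lg_l(x)/g_{-l}(x+l).\tag{19}$$
Since $h_{\pm r}$ are constant multiples of $g_{\pm r}$, Lemma 6 together with (18) and (19) shows that $\mu$ satisfies $(P_r)$.

Now fix any $l$ and put
$$\nu=c^lg_l\mu-T^l(g_{-l}\mu).$$
By (19), $\nu$ is torsion. Let $\mathfrak d'$ be the datum with the same $c$ and with diagrams $M\cap(M-l)$. It is separated and has $H_r=0$.

By Lemma 2, $g_l\mu$ satisfies $(P_r)$ for $\mathfrak d'$. Likewise $g_{-l}\mu$ satisfies $(P_r)$ for the diagrams $M\cap(M+l)$. Translating, $T^l(g_{-l}\mu)$ satisfies $(P_r)$ for $\mathfrak d'$. So $\nu$ does too, and Lemma 3 gives $\nu=0$. Thus $\mu$ solves the whole Pearson system.

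If $m=1$, then (17) and Lemma 4 show that the datum has Charlier or Meixner type. If $m=2$, then (15) and (18) with $l=1$ give $c=1$, so it has Hahn type. In both cases $e=m$.

Finally, write $h_l=c^lu_lg_l$ for $l\ge0$, with $u_l\in\mathbb P$. Equations (18) and (19) give $h_{-l}=u_l(x-l)g_{-l}$. By (11) and Lemma 1, $\deg u_l\le e(r-l)-H_l$. Hence $D\in\mathcal E_r$. This proves Proposition 8. $\square$

**Proof of Theorem A.** Sufficiency follows from Theorem C. For necessity, use Proposition 8 to dilate $x$ so that $G=\mathbb Z$. Then apply Proposition 8 and Lemma 4. $\square$

## 5. Order four

**Proof of Corollary D.** Suppose such an eigenoperator $D$ exists. After a dilation, Proposition 8 gives $D\in\mathcal E_r$ with $r\le2$ and $H_r=0$. Since the shifts generate $\mathbb Z$, we have $u_1\ne0$.

If $r=1$, all $F_M$ are empty. If $r=2$, the condition $H_2=0$ says that $F_M=\{1,3,\dots,2k_M-1\}$. Then $H_1=\sum k_M$, and $u_1\ne0$ requires $H_1\le e$. So either $\|\mathfrak d\|\le1$, or the datum has Hahn type and $\sum k_M=2$.

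In the first case an operator exists by Theorem C. It remains to decide when $\mathcal E_2$ contains a nonscalar triangular operator in the second case.

There $u_1,u_2$ are constants, and $g_{\pm1},g_{\pm2}$ are monic quartics. Apply Lemma 7. The conditions with $j=0$ determine $u_0$ up to a constant. Those with $j=2$ say that
$$\deg\big(u_1(g_1+g_{-1})+4u_2(g_2+g_{-2})\big)\le2 .$$
A nonzero solution must have $u_1=-4u_2$. It exists exactly when $g_1g_{-1}$ and $g_2g_{-2}$ have the same sum of zeros.

A right diagram with $k_M=k$ contributes the following zeros:

* to $g_1$: $\ \beta,\beta+2,\dots,\beta+2k-2$;
* to $g_{-1}$: $\ \beta,\beta+2,\dots,\beta+2k$;
* to $g_2$: none;
* to $g_{-2}$: $\ \beta$ and $\beta+2k+1$.

Its contribution to the difference of the two sums is $(2k-1)\gamma_M-\frac32$. By reflection, a left diagram contributes $(2k-1)\gamma_M+\frac32$. Adding the four contributions gives the stated condition. $\square$

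This computation does not use separation, so it also produces operators for block measures. It recovers order four for $(x-1)(N-1-x)\rho_{a,a,N}$, a case of [8]. It also gives order four for
$$(x-1)(x-3)\rho_{a,b,N}\qquad\text{when }a-b=2N-4,$$
where the formula of [7] gives order eight.

## 6. Finite measures

**Proof of Theorem B.** We first replace the matrix by a difference operator. Let $\mu$ have bandwidth $r$, with $\#X>2r$, matrix $K$ and eigenvalues $\lambda_n$. Solving successively for the $v_j$ in (14), we find a triangular operator $D=\sum_{|l|\le r}h_lT^l$ with $Dq_n=\lambda_nq_n$ for $n\le2r$. Its coefficients have degree at most $2r$.

For $y\in X$ and $\deg f\le2r$ we then have
$$\sum_lh_l(y)f(y+l)=\sum_lK_{y,y+l}f(y+l),$$
where $K_{y,y+l}=0$ if $y+l\notin X$. Interpolation gives $h_l(y)=K_{y,y+l}$. So $D$ induces $K$ on functions on $X$. Since $K$ has an orthogonal basis of eigenvectors, $D$ is symmetric for $\mu$. It is also nonscalar. After a dilation, its shifts generate $\mathbb Z$ and still lie in $\{-r,\dots,r\}$.

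Suppose the theorem fails for $r$. By Lemma 5, there is then a sequence of such pairs $(\mu_i,D_i)$, with $\#X_i\to\infty$, in which no $\mu_i$ solves the Pearson system of an admissible datum. Passing to a subsequence, assume that all $D_i$ have the same set of shifts $\Omega$.

*Passing to a limit.* Let $\mathbb K$ be the ultrapower of $\mathbb C$ with respect to a nonprincipal ultrafilter on the indices. Below, "almost all" refers to this ultrafilter. The field $\mathbb K$ is algebraically closed, has characteristic zero, and has the cardinality of the continuum. By Steinitz's theorem it is isomorphic to $\mathbb C$. The statement of Proposition 8 is purely algebraic, so it holds over $\mathbb K$.

The moments of the $\mu_i$ define a functional $\mu$ on $\mathbb K[x]$. It is regular, because each Hankel determinant is nonzero for almost all $i$. The coefficients of the $D_i$ have bounded degree, so they define a triangular operator $D$ over $\mathbb K$. It has shifts $\Omega$ and is symmetric for $\mu$.

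By Proposition 8, $\Omega=-\Omega$ and $\mu$ solves the Pearson system of an admissible datum over $\mathbb K$. Choose representing sequences for $c$ and for the base points $\alpha,\beta$, keeping the sets $F_M$ fixed. For almost all $i$ this gives an admissible datum $\mathfrak d_i$ over $\mathbb C$. Denote its constant and its polynomials by $c_i$ and $g_{l,i}$.

*Transferring one equation.* Fix $l\ge1$ and put
$$\nu_i=c_i^lg_{l,i}\,\mu_i-T^l(g_{-l,i}\,\mu_i).$$
Each fixed moment of $\nu_i$ vanishes for almost all $i$.

Write $l$ as a sum of elements of $\Omega$ and compose the corresponding identities of Lemma 6. This gives
$$U_i\mu_i=V_iT^l\mu_i$$
with nonzero polynomials $U_i,V_i$ whose degrees are bounded independently of $i$. Over $\mathbb K$ we obtain $U\mu=VT^l\mu$. Compare this with $(P_l)$. Since $\mu$ is not torsion,
$$c^lg_lV=g_{-l}(x+l)\,U .$$
This polynomial identity holds for almost all $i$, and it implies $V_i\nu_i=0$.

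A functional killed by $V_i$ is determined by its first $\deg V_i$ moments. Hence $\nu_i=0$ for almost all $i$.

*Conclusion.* Choose $l_0\geq1$ larger than every element of every $F_M$. For almost all $i$, the measure $\mu_i$ satisfies the finitely many equations $(P_l)$ of $\mathfrak d_i$ with $1\le l<2l_0$. Since $H_l=0$ for $l\ge l_0$, Lemma 1(b) gives all the remaining equations. This contradicts the choice of the $\mu_i$. $\square$
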